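\documentclass[11pt,fleqn]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\VV{\mathbb V}
\newcommand\ot{\otimes}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\op[1]{\overline{\mathfrak{#1}}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Sym{\mathbf S}
\newcommand\OLA{\mathcal O_{\mathsf{LA}}}
\newcommand\Os{\mathcal O_{\mathfrak s}}
\newcommand\DD{\mathcal D}
\newcommand\Co{\mathsf C}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}

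\title[Large annihilator categories $\mathcal O$]{The structure of large annihilator categories $\mathcal O$ for $\gl(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lie g$ be $\gl(\infty)$, $\lie o(\infty)$ or $\lie{sp}(\infty)$, and let $\lie l$ be its block diagonal subalgebra with $n$ infinite blocks. We show that the analogue $\OLA$ of category $\mathcal O$ defined by the large annihilator condition over $\lie l$ has a highest weight structure. We determine its multiplicities, its blocks and all $\Ext$ groups from simple to standard objects. The finiteness axioms of Cline, Parshall and Scott hold if and only if $n=1$, which corrects a theorem of Zadunaisky on $\gl(\infty)$. For $n=1$ we give an explicit equivalence between $\OLA$ and a category of equivariant modules over a polynomial ring, and deduce a formula for the $\Ext$ groups between simple objects.

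\noindent\textbf{Keywords:} finitary Lie algebras, category $\mathcal O$, large annihilator condition, highest weight categories.
\end{abstract}

\maketitle

\section{Introduction}

For the Lie algebras $\gl(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$ the place of finite dimensional representations is taken by tensor modules. Penkov and Styrkas \cite{PSt11} analysed these modules, and Dan-Cohen, Penkov and Serganova \cite{DPS16} characterised them through the large annihilator condition (LAC). Sam and Snowden \cite{SS15} realised the same categories as equivariant modules over polynomial rings, and used this model to compute $\Ext$ groups.

Several versions of category $\mathcal O$ exist for these algebras. Nampaisarn \cite{Nam17} and Coulembier and Penkov \cite{CP19} treat Dynkin Borel subalgebras. Penkov and Serganova \cite{PS19} impose the LAC and obtain a highest weight category containing the tensor modules. The modules that arise from categorification in \cite{HPS19} satisfy the LAC only over a block diagonal subalgebra $\lie l$, say with $n$ infinite blocks. This led Zadunaisky \cite{Zad22} to define a category $\OLA$ of $\gl(\infty)$-modules for each $n$; see also \cite{PZ26}. His main theorem states that $\OLA$ is a highest weight category in the sense of Cline, Parshall and Scott \cite{CPS88}. We go beyond this statement in three ways.

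First, we construct a highest weight structure on $\OLA$ for all three Lie algebras and all $n$ (Theorem \ref{thm:hw}). The multiplicities of the standard objects $A(\lambda)$ are given by one formula in all types, and BGG reciprocity holds. We also compute $\Ext^i(M,A(\lambda))$ for every object $M$ and every $i$. For simple $M$ the answer comes from Kazhdan--Lusztig theory in finite rank.

Second, we decide when the finiteness axioms of \cite{CPS88} hold: exactly when $n=1$ (Theorem \ref{thm:finite}). For $n\geq2$ there are cyclic objects of infinite length, standard objects have infinite multiplicities, and no compatible order is interval finite. Thus \cite[Theorem 8.5]{Zad22} does not hold as stated for $n\geq2$, and Theorem \ref{thm:hw} supplies its corrected form. Our proofs use no result of that paper.

Third, for $n=1$ we determine the category itself (Theorem \ref{thm:equiv}). Let $\lie s\subset\lie g$ be the subalgebra generated by the Cartan subalgebra and the simple root spaces and their opposites. We prove that a coinvariants functor is an equivalence
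\begin{align*}
\OLA\ \simeq\ \{\text{torsion $\Sym(R)$-modules in $\Os$}\}.
\end{align*}
Here $\Os$ is an ordinary category $\mathcal O$ for $\lie s$, and the $\lie s$-module $R$ is a tensor product, a symmetric square or an exterior square of natural modules. As a consequence
\begin{align*}
\Ext^i_{\OLA}(L(\mu),L(\lambda))\cong
\Ext^{i-d}_{\Os}\bigl(\Lambda^dR\ot L_{\lie s}(\mu),L_{\lie s}(\lambda)\bigr),
\end{align*}
where the integer $d$ is read off from $\lambda-\mu$. This is the counterpart for the whole of $\OLA$ of the results of \cite[\S3.3]{SS15} on tensor modules. We do not have such a model for $n\geq2$.

The construction of standard and injective objects as LAC parts of dual modules is taken from \cite{PS19,Zad22}. The idea of comparing central characters in all large ranks is from \cite{PS19}. The multiplicity formula is proved there for $n=1$, and a formula of the same shape is stated for $\gl(\infty)$ in \cite[Theorem 7.6]{Zad22}. The action of $R$ is built from quadratic elements familiar from Olshanski's centraliser construction, see \cite{Mol07}.

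\vspace{12pt}

Section \ref{s:gen} fixes the algebras and collects the results we quote. Section \ref{s:ola} introduces $\OLA$ and reduces questions on highest weight modules to finite rank. Standard objects are studied in section \ref{s:standard}. Section \ref{s:inj} treats injective objects and proves the first two main theorems. The equivalence is proved in section \ref{s:one}.

\section{Generalities}\label{s:gen}

\subsection{Notation}
The base field is $\CC$. We write $\lie a'$ for the derived algebra of $\lie a$ and $\Sym(X)$ for the symmetric algebra of $X$. For $L$ simple, $[M:L]\in\ZZ_{\geq0}\cup\{\infty\}$ is the supremum of the number of layers isomorphic to $L$ in a finite filtration of $M$. It is additive in exact sequences and compatible with directed unions. We set $0\cdot\infty=0$.

\begin{defn}
Consider a Grothendieck category whose simple objects $L(\lambda)$ are indexed by a poset. A \emph{highest weight structure} on it is a family of objects $A(\lambda)\supset L(\lambda)$ with the following properties.
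\begin{enumerate}
\item[(H1)] If $L(\mu)$ is a subquotient of $A(\lambda)/L(\lambda)$ then $\mu<\lambda$.
\item[(H2)] The injective envelope of $L(\lambda)$ has a finite filtration that starts with $A(\lambda)$, and whose other layers are of the form $A(\mu)$ with $\mu>\lambda$.
\end{enumerate}
\end{defn}

The definition of a highest weight category in \cite{CPS88} allows certain infinite filtrations in (H2), and it adds three finiteness axioms.
\begin{enumerate}
\item[(F1)] Every object is the union of its subobjects of finite length.
\item[(F2)] All $[A(\lambda):L(\mu)]$ and $\dim\Hom(A(\lambda),A(\mu))$ are finite.
\item[(F3)] All intervals of the poset are finite.
\end{enumerate}

\subsection{The Lie algebras and their subalgebras}
Order the nonzero integers $\ZZ^\times$ by $1\prec2\prec\cdots\prec-2\prec-1$. Fix $n\geq1$ and order $\II=\{1,\dots,n\}\times\ZZ^\times$ lexicographically. The involution $(k,a)^*=(n+1-k,-a)$ reverses this order. Let $\VV$ and $\VV_*$ have dual bases $v_i$ and $v^i$, $i\in\II$, and put $E_{ij}=v_i\ot v^j$. Our Lie algebra $\lie g$ is spanned by
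\begin{align*}
F_{ij}&=E_{ij}\quad\text{for }\gl(\infty),&
F_{ij}&=E_{ij}-\eta_i\eta_jE_{j^*i^*}\quad\text{for }\lie o(\infty),\ \lie{sp}(\infty).
\end{align*}
Here $\eta_i=1$, except that $\eta_i=-1$ if $\lie g=\lie{sp}(\infty)$ and $i\succ i^*$. The map $v_i\ot v^j\mapsto F_{ij}$ is $\lie g$-linear. Put $\lie h=\langle F_{ii}\rangle$, $\lie n=\langle F_{ij}\mid i\prec j\rangle$ and $\lie b=\lie h\oplus\lie n$. A bar over a subalgebra denotes its image under the transposition $\tau(F_{ij})=F_{ji}$.

The weight of $v_i$ is $\eps_i$ and the root lattice is $Q$. The \emph{entries} of a weight $\lambda$ are the numbers $\lambda_i=(\lambda,\eps_i)=\lambda(F_{ii})$. We write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of positive roots. For $r\geq0$ set
\begin{align*}
\II_r&=\{(k,a)\mid |a|\leq r\},\qquad \II^{(k)}[r]=\{(k,a)\mid |a|>r\},\\
B_k&=\{(k,a)\in\II\mid a<0\}\cup\{(k+1,a)\in\II\mid a>0\}\qquad(0\leq k\leq n).
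\end{align*}
Let $\lie g_r$ be spanned by the $F_{ij}$ with $i,j\in\II_r$, and $\lie l[r]$ by those with $i,j$ in a common $\II^{(k)}[r]$. We put $\lie l=\lie l[0]$. For $\gl(\infty)$ this is $\gl(\infty)^n$. In the other cases it is $\gl(\infty)^{\lfloor n/2\rfloor}$, plus a copy of $\lie g$ if $n$ is odd.

Let $\phi:\II\to\mathbb Q$ be weakly decreasing with $\phi(i^*)=-\phi(i)$. Extend $\eps_i\mapsto\phi(i)$ to a linear form on $\lie h^*$. This grades $\lie g$ and its weight modules, and positive roots have nonnegative degree. The choice of extension is harmless, since we only compare degrees within a coset of $Q$. We use three such gradings.
\begin{itemize}
\item The fibres of $\theta_r$ are the points of $\II_r$ and the sets $\II^{(k)}[r]$, and consecutive values differ by $1$. The degree zero part of $\lie g$ is $\lie k_r=\lie l[r]+\lie h$. The positive part is $\lie u(r)$, and $\lie p(r)=\lie k_r\oplus\lie u(r)$.
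\item The function $\psi$ equals $n/2-k$ on $B_k$. The degree zero part is $\lie s$, the positive part is $\lie m$, and $\lie q=\lie s\oplus\lie m$.
\item The fibres of $\psi_t$ are the sets $B_k\cap\II_t$ and the points outside $\II_t$. The degree zero part is $\lie s_t=(\lie s\cap\lie g_t)+\lie h$, whose root lattice we call $Q_t$.
\end{itemize}
The top component of a highest weight module is a highest weight module over the degree zero subalgebra, and it is simple if the module is.

Let $R$ be the component of $\psi$-degree $1$ of $\VV\ot\VV_*$, $\Sym^2\VV$ or $\Lambda^2\VV$, for $\lie g=\gl(\infty)$, $\lie o(\infty)$ or $\lie{sp}(\infty)$ respectively. It is an $\lie s$-module with one-dimensional weight spaces. Its weights are the $\eps_i-\eps_j$ with $i\in B_{k-1}$ and $j\in B_k$ for some $k$, where $j=i^*$ is excluded for $\lie{sp}(\infty)$.

\subsection{Eligible weights and the dot action}
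A weight is \emph{$r$-eligible} if its entries are constant on each $\II^{(k)}[r]$. Equivalently, it defines a one-dimensional $\lie k_r$-module $\CC_\lambda$. The set of weights that are $r$-eligible for some $r$ is denoted $\lie h^\circ$.

Let $\rho_s$ be half the sum of the positive roots of $\lie g_s$. Passing from $\II_s$ to $\II_{s+1}$ adds $2k$ indices before any $i\in B_k\cap\II_s$, and $2(n-k)$ after it. Hence there is $\rho\in\lie h^*$ such that
\begin{align}\label{eq:rho}
(\rho_s,\eps_i)=(\rho,\eps_i)+2s\,\psi(\eps_i)\qquad(i\in\II_s).
\end{align}
The Weyl group $W$ of $\lie s$ permutes entries within each $B_k$. By \eqref{eq:rho} the action $w\cdot\lambda=w(\lambda+\rho)-\rho$ extends the dot action of every $\lie s_t$. Set
\begin{align*}
\Pi(\mu)=\{\nu\in W\cdot\mu\mid\nu\succeq\mu\}.
\end{align*}

\begin{lem}\label{lem:Pi}
If $\mu\in\lie h^\circ$ then $\Pi(\mu)$ is finite, and it lies in $\mu+Q_t$ for $t\gg0$.
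\end{lem}
\begin{proof}
Outside a finite set, the entries of $x=\mu+\rho$ drop by $1$ at each step along $B_k$. So we can choose $t$ such that $\operatorname{Re}x_j>\operatorname{Re}x_i$ whenever $j\prec i$ lie in the same $B_k$ and are not both in $\II_t$.

Let $\mu+\gamma\in\Pi(\mu)$. The entries of $\gamma$ have sum zero on each $B_k$ and nonnegative sum on each initial segment of $\II$. Hence the last nonzero entry $\gamma_i$ in a given $B_k$ is negative. As $x+\gamma$ is a rearrangement of $x$, we have $x_i+\gamma_i=x_j$ for some $j\prec i$ in $B_k$. This forces $i\in\II_t$. In the same way the first nonzero entry has its index in $\II_t$. Thus $x+\gamma$ arises by permuting the entries of $x$ in $\II_t$, which proves finiteness. Finally $\psi(\gamma)=0$, so $\gamma$ is a sum of roots of $\lie s$.
\end{proof}

\subsection{Weight modules}\label{ss:weight}
Verma modules and their simple quotients are written $M(\lambda),L(\lambda)$ for $\lie g$, $M_{\lie s}(\lambda),L_{\lie s}(\lambda)$ for $\lie s$, and $M_t(\lambda),L_t(\lambda)$ for $\lie s_t$. Up to a central summand $\lie s_t$ is finite dimensional and reductive, so it has a BGG category $\mathcal O_t$ \cite{Hum08}. We set $m(\nu,\mu)=[M_t(\nu):L_t(\mu)]$ for $t\gg0$. This Kazhdan--Lusztig multiplicity does not depend on $t$ once $\nu-\mu\in Q_t$, and it vanishes unless $\nu\in\Pi(\mu)$.

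The dual of a weight module is $M^\vee=\bigoplus_\lambda M_\lambda^*$, with $(xf)(m)=f(\tau(x)m)$. For a subalgebra $\lie a\supset\lie h$, the groups $\Ext^\bullet_{\lie a,\lie h}(M,N)$ in the category of weight modules are computed by the complex $\Hom_{\lie h}(\Lambda^\bullet(\lie a/\lie h)\ot M,N)$. Shapiro's lemma gives
\begin{align}
\Ext^i_{\lie g,\lie h}(M,(\Ind_{\lie a}^{\lie g}X)^\vee)&\cong\Ext^i_{\op a,\lie h}(M,X^\vee),\label{eq:shapiro}\\
\Ext^i_{\lie g,\lie h}(M,M(\lambda)^\vee)&\cong H_i(\op n,M)_\lambda^*,\label{eq:homology}
\end{align}
and likewise for $\lie s$, $\lie s_t$ and $\lie k_r$ in place of $\lie g$. By Eklof's lemma \cite{ET01} and dimension shifting, $\Ext^i(M,N)$ vanishes if $\Ext^i(-,N)$ vanishes on all layers of a continuous well-ordered filtration of $M$.

We quote three facts about a finite dimensional reductive Lie algebra.
\begin{itemize}
\item $\Ext$ groups in category $\mathcal O$ agree with those in weight modules (Delorme's theorem, \cite[\S6.15]{Hum08}).
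\item If $N$ is a highest weight module of highest weight $\nu$, then all weights of $H_\bullet(\op n,N)$ lie in the dot orbit of $\nu$ \cite{CO75}.
\item If $Y$ is finite dimensional and $i>0$, then no weight of $H_i(\lie n,Y)$ vanishes on all coroots. This is immediate from Kostant's theorem \cite{Kos61}.
\end{itemize}

A \emph{tensor $\lie k_r$-module} is a subquotient of a finite direct sum of modules $\VV^{\ot p}\ot\VV_*^{\ot q}\ot\CC_\lambda$, with $\lambda$ $r$-eligible. Such a module has finite length, and its simple factors are highest weight modules $L_{\lie k_r}(\nu)$ for $\lie b\cap\lie k_r$, with $\nu\in\lie h^\circ$. This is proved in \cite{PSt11} for each summand of $\lie l[r]$, and it passes to external tensor products.

\section{Category $\OLA$: first properties}\label{s:ola}

\subsection{Simple objects}
\begin{defn}
The category $\OLA$ consists of the weight $\lie g$-modules in which every vector $v$ satisfies the following conditions.
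\begin{enumerate}[(i)]
\item The LAC over $\lie l$: we have $\lie l[r]'v=0$ for some $r$.
\item For each $r$ we have $\lie u(r)^dv=0$ for some $d$.
\end{enumerate}
\end{defn}

\begin{rmk}
Note that $\lie n=\bigcup_r\lie u(r)$. Condition (ii) is the form in which $\lie n$-torsion is used in \cite[Lemma 6.2]{Zad22}. One exponent for all of $\lie n$, as the wording there suggests, would exclude $\VV$, which is among the simple objects listed in that paper. For $n=1$ we recover the categories of \cite{PS19}, with $\gl(\infty)$ in place of $\lie{sl}(\infty)$.
\end{rmk}

The category $\OLA$ is closed under subquotients and direct sums, so it is a Grothendieck category. The grading $\theta_r$ shows that (ii) holds if all weights of the module lie below finitely many weights. For $r$-eligible $\lambda$ the module $M^r(\lambda)=\Ind_{\lie p(r)}^{\lie g}\CC_\lambda$ therefore lies in $\OLA$.

\begin{lem}\label{lem:filtration}
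A finitely generated object of $\OLA$ has a finite filtration by highest weight modules. The simple objects are the $L(\lambda)$ with $\lambda\in\lie h^\circ$.
\end{lem}
\begin{proof}
We may assume that the module is generated by a weight vector $v$ with $\lie l[r]'v=0=\lie u(r)^dv$. Then $Y=U(\lie p(r))v$ is a quotient of the tensor $\lie k_r$-module $\bigoplus_{j<d}\lie u(r)^{\ot j}\ot\CC v$. So $Y$ has a finite composition series over $\lie p(r)$, with factors $L_{\lie k_r}(\nu)$ killed by $\lie u(r)$. The $\lie g$-modules generated by its terms form the required filtration. For the second claim, the LAC forces all weights to lie in $\lie h^\circ$, and $L(\lambda)$ is a quotient of $M^r(\lambda)$.
\end{proof}

In particular, every object has a continuous well-ordered filtration by highest weight modules.

\subsection{Highest weight modules}
\begin{lem}\label{lem:hw}
Let $N=U(\lie g)v$ be a highest weight module of highest weight $\nu\in\lie h^\circ$. Put $N_t=U(\lie s_t)v$, and let $\mu\in\lie h^\circ$.
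\begin{enumerate}[(i)]
\item If $\nu-\mu\in Q_t$ then $[N:L(\mu)]=[N_t:L_t(\mu)]$ and $H_\bullet(\op n,N)_\mu=H_\bullet(\op n\cap\lie s_t,N_t)_\mu$.
\item If $\nu\notin\Pi(\mu)$ then $[N:L(\mu)]=0$ and $H_\bullet(\op n,N)_\mu=0$.
\end{enumerate}
The same holds for highest weight $\lie s$-modules.
\end{lem}
\begin{proof}
(i) The top $\psi_t$-component of the complex $\Lambda^\bullet\op n\ot N$ is $\Lambda^\bullet(\op n\cap\lie s_t)\ot N_t$, and it contains the $\mu$-weight space. This gives the claim on homology. Now take a composition series of $N_t$ and the $\lie g$-modules generated by its terms. A factor $L_t(\kappa)$ yields a highest weight module with top component $L_t(\kappa)$. It has quotient $L(\kappa)$, and the kernel vanishes in top degree. The claim on multiplicities follows.

(ii) We may assume that $\gamma=\nu-\mu\succeq0$. If $\psi(\gamma)=0$ then $\gamma\in Q_t$ for some $t$, and we apply (i) and linkage for $\lie s_t$. For $\lie s$-modules this is the only case. Suppose $\psi(\gamma)>0$. By \eqref{eq:rho} the Casimir eigenvalues for $\lie g_s$ at $\nu$ and $\mu$ differ by
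\begin{align*}
(\nu+\mu+2\rho_s,\gamma)=(\nu+\mu+2\rho,\gamma)+4s\,\psi(\gamma),
\end{align*}
which is nonzero for $s\gg0$. Hence $H_\bullet(\op n\cap\lie g_s,U(\lie g_s)v)_\mu=0$ for $s\gg0$, and we pass to the direct limit. Likewise, a subquotient $L(\mu)$ would give a singular vector of weight $\mu$ in a quotient of $U(\lie g_s)v$ for all $s\gg0$, which is impossible.
\end{proof}

\section{Category $\OLA$: standard objects}\label{s:standard}

\subsection{Dual Verma modules}
For a weight module $N$ let $\Phi(N)=\bigcup_rN^{\lie l[r]'}$, the largest submodule satisfying the LAC. For $\lambda\in\lie h^\circ$ and $r\gg0$ put
\begin{align*}
A(\lambda)=\Phi(M(\lambda)^\vee)\ \supset\ A^r(\lambda)=\Phi(M^r(\lambda)^\vee).
\end{align*}
These modules have weights below $\lambda$, so they lie in $\OLA$. The contravariant form embeds $L(\lambda)$ in both.

\begin{lem}\label{lem:acyclic}
The module $M(\lambda)^\vee$ is $\Phi$-acyclic, and $A(\lambda)=\bigcup_rA^r(\lambda)$.
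\end{lem}
\begin{proof}
For $\mu\in\lie h^\circ$ we have $\Phi(N)_\mu=\varinjlim_r\Hom_{\lie k_r}(\CC_\mu,N)$. Restriction to $\lie k_r$ has an exact left adjoint, so it preserves injective weight modules. Hence
\begin{align*}
\mathbf R^i\Phi(N)_\mu=\varinjlim\nolimits_r\Ext^i_{\lie k_r,\lie h}(\CC_\mu,N).
\end{align*}
Take $r$ so that $\lambda$ and $\mu$ are $r$-eligible, and let $Y=U(\op u(r))$ with the adjoint action of $\lie k_r$. By the tensor identity $M(\lambda)\cong\Ind_{\lie b\cap\lie k_r}^{\lie k_r}(Y\ot\CC_\lambda)$ over $\lie k_r$. By \eqref{eq:shapiro}, the group $\Ext^i_{\lie k_r,\lie h}(\CC_\mu,M(\lambda)^\vee)$ is dual to
\begin{align*}
H_i(\lie n\cap\lie k_r,Y)_{\mu-\lambda}
=\varinjlim\nolimits_sH_i(\lie n\cap\lie k_r\cap\lie g_s,\,Y\cap U(\lie g_s))_{\mu-\lambda}.
\end{align*}
Each $Y\cap U(\lie g_s)$ is a direct sum of finite dimensional modules, and $\mu-\lambda$ vanishes on the coroots of $\lie k_r$. So these groups vanish for $i>0$ by Kostant's theorem.

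Now let $f\in M(\lambda)^\vee$ be a weight vector killed by $\lie l[r]'$. Root vectors of $\lie l[r]$ act locally nilpotently on $U(\lie g)f$. The kernel of $M(\lambda)\to M^r(\lambda)$ is generated by the vectors $\tau(x)v_\lambda$, with $x$ a positive root vector of $\lie l[r]$. If $f$ did not vanish on it, then $xU(\lie g)f$ would contain a nonzero vector of weight $\lambda$ for some such $x$. For the corresponding $\lie{sl}_2$ this is a singular vector of weight $0$ in the image of $x$. No integrable $\lie{sl}_2$-module has such a vector, so $f\in A^r(\lambda)$.
\end{proof}

\subsection{Invariant polynomials}
Let $\pi_k$ be the projection of $\VV$ onto $\langle v_i\mid i\in\II^{(k)}[r]\rangle$. For $K=\{k_1<\dots<k_p\}\subset\{1,\dots,n\}$ and $i,j\in\II$, define a function of the matrix $x\in\lie u(r)$ by
\begin{align*}
z^K_{ij}(x)=(x\pi_{k_1}x\cdots\pi_{k_p}x)_{ij},\qquad z^\emptyset_{ij}(x)=x_{ij}.
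\end{align*}
It has weight $\eps_j-\eps_i$. For $K\neq\emptyset$ it vanishes unless $i$ precedes $\II^{(k_1)}[r]$ and $j$ follows $\II^{(k_p)}[r]$. For $\lie o(\infty)$ and $\lie{sp}(\infty)$, with $K^*=\{n+1-k\mid k\in K\}$, we have
\begin{align}\label{eq:reverse}
z^K_{ij}=(-1)^{p+1}\eta_i\eta_j\,z^{K^*}_{j^*i^*}.
\end{align}
Let $Z_r$ be the span of the $z^K_{ij}$ with $K\neq\emptyset$. It is a tensor $\lie k_r$-module concentrated in negative $\theta_r$-degrees.

\begin{lem}\label{lem:invariants}
As $\lie k_r$-modules, $A^r(\lambda)\cong\Sym(\op u(r))\ot\Sym(Z_r)\ot\CC_\lambda$.
\end{lem}
\begin{proof}
Over $\lie k_r$ we have $M^r(\lambda)\cong\Sym(\op u(r))\ot\CC_\lambda$. Using $\tau$, we identify $A^r(\lambda)\ot\CC_{-\lambda}$ with the span of the polynomial functions on $\lie u(r)$ that are weight vectors and are $\lie l[s]'$-invariant for some $s\geq r$. These functions have bounded degree but may involve infinitely many coordinates. Their weights lie in $Q$, so they are $\lie l[s]$-invariant.

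Fix $s$. Over $\lie l[s]$ the module $\lie u(r)$ is a finite direct sum of trivial modules, natural and conatural modules, tensor products of two of these, and symmetric or exterior squares. By the fundamental theorems of invariant theory in the stable range \cite{GW09}, complete contractions form a basis of the invariant multilinear forms on natural and conatural modules. Permutations of the factors permute this basis up to sign. Hence the invariant polynomials form a free commutative algebra on the nonzero connected contractions, taken up to sign.

Each factor $x$ has two indices and is strictly block upper triangular, so a connected contraction is an open chain. It is therefore one of the $z^K_{ij}$ with $i,j\in\II_s$, computed with $\II^{(k)}[s]$ in place of $\II^{(k)}[r]$. A chain determines its label up to the reversal \eqref{eq:reverse}, and it vanishes only if reversal fixes it and changes its sign.

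Replacing $\II^{(k)}[s]$ by $\II^{(k)}[r]$ changes a chain by a polynomial in shorter chains. This is a unitriangular change of generators that respects \eqref{eq:reverse}. So the invariants form the symmetric algebra of $\langle z^K_{ij}\mid i,j\in\II_s\rangle$. Let $s\to\infty$, and note that the $z^\emptyset_{ij}$ span a copy of $\op u(r)$.
\end{proof}

\subsection{Simple multiplicities}
\begin{lem}\label{lem:determined}
Let $M$ be a weight $\lie g$-module with weights in one coset of $Q$. Suppose its $\theta_r$-degrees are bounded above and its graded components are tensor $\lie k_r$-modules. Then the numbers $[M:L(\mu)]$ depend only on the $\lie k_r$-module $M$.
\end{lem}
\begin{proof}
Fix a degree $z$. We claim that $M$ has a finite filtration in which each layer is some $L(\mu)$ or vanishes in degrees $\geq z$. Induct on the $\lie k_r$-length of $M_{\geq z}$. A simple $\lie k_r$-submodule of the top component generates a highest weight module $N$. The hypothesis applies to $M/N$ and to the maximal submodule of $N$, which proves the claim. Thus for $\theta_r(\nu)\geq z$ we have a finite sum
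\begin{align*}
[M:L_{\lie k_r}(\nu)]=[M:L(\nu)]+\sum_{\theta_r(\mu)>\theta_r(\nu)}[M:L(\mu)]\,[L(\mu):L_{\lie k_r}(\nu)].
\end{align*}
The lemma follows by descending induction on $\theta_r(\nu)$.
\end{proof}

\begin{prop}\label{prop:mult}
For all $\lambda,\mu\in\lie h^\circ$,
\begin{align*}
[A(\lambda):L(\mu)]=\sum_{\nu\in\Pi(\mu)}m(\nu,\mu)\dim\Sym(R)_{\lambda-\nu}.
\end{align*}
\end{prop}
\begin{proof}
Take $t$ as in Lemma \ref{lem:Pi}, and $r\geq t$ such that $\lambda$ and $\mu$ are $r$-eligible. By Lemmas \ref{lem:invariants} and \ref{lem:determined}, $A^r(\lambda)$ has the same multiplicities as $\Ind_{\lie p(r)}^{\lie g}(\Sym(Z_r)\ot\CC_\lambda)$, where $\lie u(r)$ acts by zero. The latter is a direct sum of modules with finite filtrations by the highest weight modules $\Ind_{\lie p(r)}^{\lie g}L_{\lie k_r}(\nu)$. By Lemma \ref{lem:hw} only the weights $\nu\in\Pi(\mu)$ contribute. For these the layer is $M^r(\nu)$, with top $\psi_t$-component $M_t(\nu)$. Hence
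\begin{align*}
[A^r(\lambda):L(\mu)]=\sum_{\nu\in\Pi(\mu)}m(\nu,\mu)\,[\Sym(Z_r):\CC_{\nu-\lambda}].
\end{align*}
By Lemma \ref{lem:acyclic} it remains to show that $[\Sym(Z_r):\CC_{-\gamma}]$ tends to $\dim\Sym(R)_\gamma$ as $r\to\infty$, for each $\gamma\in Q$.

A nonzero $z^K_{ij}$ has $\psi$-degree at most $-|K|$. So the degree $-1$ part of $Z_r$ is spanned by the $z^{\{k\}}_{ij}$ with $i\in B_{k-1}$ and $j\in B_k$. By \eqref{eq:reverse} its weights have multiplicity one and are negatives of weights of $R$. The functions with $i,j\in\II_r$ span a submodule on which $\lie l[r]$ acts trivially. This submodule has the weight $\eps_j-\eps_i$ for each weight $\eps_i-\eps_j$ of $R$ with $i,j\in\II_r$. Therefore the lower limit is at least $\dim\Sym(R)_\gamma$.

Suppose this dimension is finite. If $\psi(\eps_i-\eps_j)\geq2$, then inserting one index from each intermediate $B_k$ writes $\eps_i-\eps_j$ as a sum of weights of $R$ in infinitely many ways. So no monomial of weight $-\gamma$ in $\Sym(Z_r)$ involves a generator of degree $\leq-2$. Thus $[\Sym(Z_r):\CC_{-\gamma}]\leq\dim\Sym(Z_r)_{-\gamma}\leq\dim\Sym(R)_\gamma$.
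\end{proof}

\section{Category $\OLA$: injective objects and finiteness}\label{s:inj}

\subsection{Injective objects}
Given $\lambda\in\lie h^\circ$, fix $t$ with $\Pi(\lambda)\subset\lambda+Q_t$. Let $P_t(\lambda)$ be the projective cover of $L_t(\lambda)$ in $\mathcal O_t$, and put $\lie q_t=\lie s_t+\lie b$. We define
\begin{align*}
P_{\lie s}(\lambda)&=\Ind_{\lie q_t\cap\lie s}^{\lie s}P_t(\lambda),&
P(\lambda)&=\Ind_{\lie q_t}^{\lie g}P_t(\lambda)=\Ind_{\lie q}^{\lie g}P_{\lie s}(\lambda),&
I(\lambda)&=\Phi(P(\lambda)^\vee).
\end{align*}

\begin{prop}\label{prop:P}
The module $P(\lambda)^\vee$ has the following properties.
\begin{enumerate}[(i)]
\item It has a finite filtration by dual Verma modules that starts with $M(\lambda)^\vee$, in which $M(\mu)^\vee$ occurs $m(\mu,\lambda)$ times.
\item Each of its nonzero submodules contains $L(\lambda)$.
\item Let $N$ be a highest weight module with highest weight $\nu\in\lie h^\circ$. Then $\Ext^i_{\lie g,\lie h}(N,P(\lambda)^\vee)$ vanishes for $i>0$, and has dimension $[N:L(\lambda)]$ for $i=0$.
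\end{enumerate}
The corresponding statements hold for the $\lie s$-module $P_{\lie s}(\lambda)^\vee$.
\end{prop}
\begin{proof}
Item (i) follows from BGG reciprocity in $\mathcal O_t$. Since $P(\lambda)$ is generated by its top $\psi_t$-component, a nonzero submodule of $P(\lambda)^\vee$ meets $P_t(\lambda)^\vee$. It then contains the socle $L_t(\lambda)$ of that module, which generates $L(\lambda)$. This proves (ii).

If $\nu\notin\Pi(\lambda)$, then (iii) follows from (i), \eqref{eq:homology} and Lemma \ref{lem:hw}(ii). Otherwise $\nu\in\lambda+Q_t$. By \eqref{eq:shapiro} our groups are computed by the complex $\Hom_{\lie h}(\Lambda^\bullet(\op q_t/\lie h)\ot N,P_t(\lambda)^\vee)$. Only the top $\psi_t$-component $\Lambda^\bullet(\lie s_t/\lie h)\ot N_t$ of the source contributes. So the groups are $\Ext^i_{\lie s_t,\lie h}(N_t,P_t(\lambda)^\vee)$. As $P_t(\lambda)^\vee$ is the injective envelope of $L_t(\lambda)$ in $\mathcal O_t$, we conclude by Delorme's theorem and Lemma \ref{lem:hw}(i). The proof for $\lie s$ is identical.
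\end{proof}

\subsection{The highest weight structure}
Let $\leq$ be the order on $\lie h^\circ$ generated by two kinds of steps: $\mu\leq\nu$ for $\nu\in\Pi(\mu)$, and $\mu\leq\mu+\gamma$ for $\gamma$ a weight of $R$. It is a partial order because $\mu\leq\nu$ implies $\mu\preceq\nu$.

\begin{thm}\label{thm:hw}
Let $\lie g$ be $\gl(\infty)$, $\lie o(\infty)$ or $\lie{sp}(\infty)$, and let $n\geq1$.
\begin{enumerate}[(i)]
\item The modules $A(\lambda)$ form a highest weight structure on $\OLA$ with poset $(\lie h^\circ,\leq)$. Their multiplicities are given by Proposition \ref{prop:mult}.
\item The injective envelope of $L(\lambda)$ is $I(\lambda)$. It has a finite filtration by standard objects in which $A(\mu)$ occurs $m(\mu,\lambda)$ times.
\item For every object $M$ and every $i$ we have $\Ext^i_{\OLA}(M,A(\lambda))\cong H_i(\op n,M)_\lambda^*$. In particular, for $t\gg0$,
\begin{align*}
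\Ext^i_{\OLA}(L(\mu),A(\lambda))\cong\Ext^i_{\mathcal O_t}(L_t(\mu),M_t(\lambda)^\vee).
\end{align*}
\item The indecomposable blocks of $\OLA$ correspond to the cosets in $\lie h^\circ/Q$.
\end{enumerate}
\end{thm}
\begin{proof}
The weights of $I(\lambda)$ lie below the finite set $\Pi(\lambda)$, so $I(\lambda)\in\OLA$. By Lemma \ref{lem:filtration}, Proposition \ref{prop:P}(iii) and Eklof's lemma,
\begin{align}\label{eq:vanish}
\Ext^i_{\lie g,\lie h}(M,P(\lambda)^\vee)=0\qquad(M\in\OLA,\ i>0).
\end{align}
Since $\Hom(M,I(\lambda))=\Hom(M,P(\lambda)^\vee)$, the object $I(\lambda)$ is injective. It is an essential extension of $L(\lambda)$ by Proposition \ref{prop:P}(ii). By Lemma \ref{lem:acyclic}, $\Phi$ turns the filtration of Proposition \ref{prop:P}(i) into one with layers $A(\mu)$. This proves (ii) and (H2). Axiom (H1) follows from Proposition \ref{prop:mult}.

For (iii), let $X$ have a finite filtration by dual Verma modules with highest weights in $\lie h^\circ$. The natural maps $\Ext^i_{\OLA}(M,\Phi(X))\to\Ext^i_{\lie g,\lie h}(M,X)$ are compatible with long exact sequences in $X$, as $\Phi$ is exact on such modules. By \eqref{eq:vanish} they are bijective for $X=P(\lambda)^\vee$. The layers $M(\mu)^\vee$ of $P(\lambda)^\vee/M(\lambda)^\vee$ have $\Pi(\mu)\subsetneq\Pi(\lambda)$. By the five lemma and induction on $|\Pi(\lambda)|$, the maps are bijective for $X=M(\lambda)^\vee$. Now use \eqref{eq:homology}, Lemma \ref{lem:hw} and Delorme's theorem.

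Finally, $\OLA$ splits according to the cosets of $Q$. If $\gamma$ is a weight of $R$, both $L(\lambda)$ and $L(\lambda-\gamma)$ occur in the indecomposable module $A(\lambda)$. The weights of $R$ generate $Q$, because any two indices are joined by a walk that moves between adjacent sets $B_k$ and never goes from $i$ to $i^*$. Every nonzero object has a simple subquotient, so (iv) follows.
\end{proof}

From Lemma \ref{lem:filtration} and Proposition \ref{prop:P}(iii) we also get
\begin{align}\label{eq:count}
\dim\Hom(M,I(\lambda))=[M:L(\lambda)]\qquad\text{for finitely generated }M\in\OLA.
\end{align}

\subsection{The finiteness axioms}
\begin{thm}\label{thm:finite}
The category $\OLA$ is a highest weight category in the sense of \cite{CPS88} if and only if $n=1$. More precisely, {\rm(F1)--(F3)} hold for $n=1$, while for $n\geq2$:
\begin{enumerate}[(i)]
\item the cyclic module $M^0(0)$ has infinite length;
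\item for every $\lambda$ there is $\mu$ with $[A(\lambda):L(\mu)]=\infty$;
\item no order for which the $A(\lambda)$ satisfy {\rm(H1)} is interval finite.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n\geq2$ and $\lie a=\langle F_{ij}\mid i,j\in B_1\cap\II_t\rangle$. This algebra is $\gl(2t)$, except when $n=2$ and $\lie g\neq\gl(\infty)$, where it is $\lie o(2t)$ or $\lie{sp}(2t)$. The grading $\theta_0$ gives $\lie a=\lie a_-\oplus\lie a_0\oplus\lie a_+$. The abelian algebra $\lie a_-$ is the space of all, of skew, or of symmetric $t\times t$ matrices. In $\Sym(\lie a_-)\subset M^0(0)$ take accordingly
\begin{align*}
w={\det}^t,\qquad w=\operatorname{Pf}^{\,t-1}\ (t\text{ even}),\qquad w={\det}^{(t+1)/2}\ (t\text{ odd}).
\end{align*}
These are classical singular vectors, and we include the short verification.

The line $\CC w$ is an $\lie a_0$-module of weight $-\sigma$, where $\sigma$ is the sum of the roots of $\lie a_+$. The Casimir element of $\lie a$ kills $\Sym(\lie a_-)$, and $(-\sigma,-\sigma+2\rho_{\lie a})=(-\sigma,2\rho_{\lie a_0})=0$. Hence $\sum y_\alpha x_\alpha w=0$ for dual bases $x_\alpha$ of $\lie a_+$ and $y_\alpha$ of $\lie a_-$. The $\lie a_0$-module $\Sym(\lie a_-)$ is multiplicity free \cite{GW09} and $\lie a_+\ot\CC w$ is simple. So $x_\alpha w=c\,\partial w/\partial y_\alpha$ for a single scalar $c$, and Euler's identity gives $c=0$. A positive root vector outside $\lie a$ sends $w$ to a weight that is not $\preceq0$. Thus $\lie nw=0$. As $t$ varies we obtain infinitely many distinct simple subquotients, which proves (i). Hence (F1) fails, whatever poset and standard objects one chooses.

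Take $i\in B_0$, $j\in B_2$ and $\mu=\lambda-\eps_i+\eps_j$. For almost all $b\in B_1$, both $\eps_i-\eps_b$ and $\eps_b-\eps_j$ are weights of $R$. So Proposition \ref{prop:mult} gives (ii). It also shows that (H1) forces $\mu<\lambda-\eps_i+\eps_b<\lambda$ for all these $b$, which gives (iii).

Now let $n=1$, so $\II=\ZZ^\times$. For $\gl(\infty)$ we may twist a block by a multiple of the trace. We can thus assume that all weights have finitely many nonzero entries.

For (F1) it suffices, by Lemma \ref{lem:filtration}, to show that $M^r(\lambda)$ has finite length. Let $L(\mu)$ be a subquotient. By Lemma \ref{lem:hw} it has finite multiplicity, $\mu\in W\cdot\lambda$, and $L_t(\mu)$ occurs in $\Sym(\op u(r)\cap\lie s_t)\ot\CC_\lambda$ for $t\gg0$. Consider the copy of $\gl(t-r)$ on the indices $r<i\leq t$. Over it $\op u(r)\cap\lie s_t$ is a sum of $r$ natural modules and some trivial ones. Cauchy's formula gives $\mu_i=0$ for $i>2r$, and symmetrically $\mu_i=0$ for $i<-2r$. This leaves finitely many $\mu$.

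The weight spaces of $\Sym(R)$ are now finite dimensional, so $[A(\lambda):L(\mu)]<\infty$. By \eqref{eq:count} this number bounds $\dim\Hom(A(\lambda),I(\mu))$, and (F2) follows.

For (F3), follow the entries of $\nu+\rho$ on $B_0$ as $\nu$ runs along a chain of steps from $\mu$ to $\lambda$. A step of the first kind permutes them. A step of the second kind replaces an entry $z$ by $z+1$, once or twice. The finite multiset $Z$ of all these $z$ depends only on $\lambda$ and $\mu$, since
\begin{align*}
(e^1-e^0)\sum_{z\in Z}e^z=\sum_{i>0}\bigl(e^{(\lambda+\rho)_i}-e^{(\mu+\rho)_i}\bigr)
\end{align*}
in the group ring of $\CC$. Choose $t$ so that each entry of $\mu+\rho$ in a position $i>t$ has smaller real part than all earlier entries and all $z\in Z$. Inductively, no step changes these positions; for steps of the first kind use the proof of Lemma \ref{lem:Pi}. The first $t$ entries always lie among those of $\mu+\rho$ or in $Z+1$. The same argument applies to $B_1$, so the interval is finite.
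\end{proof}

\begin{rmk}
Items (i), (ii) and (iii) contradict Corollary 6.5, Proposition 7.2 and Lemma 7.8 of \cite{Zad22}, respectively.
\end{rmk}

\section{Category $\OLA$: an explicit model for $n=1$}\label{s:one}

From now on $n=1$, so $\II=\ZZ^\times$, $i^*=-i$ and $\lie l=\lie g$. Put $U^+=\langle v_a\mid a>0\rangle$ and $U^-=\langle v^c\mid c<0\rangle$. For $\gl(\infty)$ we have $\lie s=\gl(U^+)\oplus\gl(U^-)$ and $R=U^+\ot U^-$. Otherwise $\lie s=\gl(U^+)$, and $v^c\mapsto v_{-c}$ identifies $U^-$ with $U^+$. Then $R$ is the quotient $\Sym^2U^+$ of $U^+\ot U^-$ for $\lie o(\infty)$, and $\Lambda^2U^+$ for $\lie{sp}(\infty)$.

\begin{defn}
The category $\Os$ consists of the weight $\lie s$-modules that are unions of finite length submodules with factors $L_{\lie s}(\lambda)$, $\lambda\in\lie h^\circ$. Regard $R$ as an abelian Lie algebra. The category $\DD$ consists of the $(\lie s\ltimes R)$-modules that lie in $\Os$ and in which each vector is killed by some $\Sym^dR$.
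\end{defn}

As before, in all proofs we may assume that weights have finitely many nonzero entries.

\subsection{The coinvariants functor}
For $M\in\OLA$ put $\Co M=M/\op mM$, and write $[m]$ for the class of $m$.

\begin{lem}\label{lem:exact}
The functor $\Co:\OLA\to\Os$ is exact and faithful, and $\Co L(\lambda)=L_{\lie s}(\lambda)$. Tensoring with $R$ preserves finite length objects of $\Os$.
\end{lem}
\begin{proof}
The functor is right exact and commutes with direct limits. It sends $L(\lambda)$ to its top $\psi$-component $L_{\lie s}(\lambda)$. By (F1) it takes values in $\Os$. For $M$ of finite length, \eqref{eq:count}, \eqref{eq:shapiro} and Proposition \ref{prop:P} give
\begin{align*}
[M:L(\lambda)]=\dim\Hom_{\lie g}(M,P(\lambda)^\vee)=\dim\Hom_{\lie s}(\Co M,P_{\lie s}(\lambda)^\vee)=[\Co M:L_{\lie s}(\lambda)].
\end{align*}
A right exact functor that preserves length is exact and faithful. By (F1) this extends to all objects.

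By the tensor identity $\VV\ot\VV_*\ot M^r(\lambda)$ is finitely generated. So $\VV\ot\VV_*\ot L(\lambda)$ is a finite length object of $\OLA$. The top $\psi$-component of its image under $\Co$ is $U^+\ot U^-\ot L_{\lie s}(\lambda)$, which gives the last claim.
\end{proof}

It follows that $\DD$ is a Grothendieck category satisfying (F1). Its simple objects are the $L_{\lie s}(\lambda)$, with $R$ acting by zero.

\subsection{The action of $R$}
In what follows $S$ is a finite subset of $\II$ with $S=-S$. Let $\lie g_S$ be spanned by the $F_{ij}$ with $i,j\in S$, and $\lie g^S$ by those with $i,j\notin S$. For $M\in\OLA$ let $M_S$ be the space of vectors killed by $\lie g^S$. Then $M=\bigcup_SM_S$. We have
\begin{align}\label{eq:poly}
F_{ak}[m]=F_{lc}[m]=0\qquad(m\in M_S;\ a,c\in S;\ k,l\notin S;\ a,k>0>c,l).
\end{align}
Indeed, take $j<0$ outside $S\cup\{-k\}$. Then $F_{ak}=[F_{aj},F_{jk}]$, and $F_{jk}\in\op m$ kills $m$, so $F_{ak}m\in\op mM$. The other case is symmetric.

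For $m\in M_S$ and $k,l\notin S$ define
\begin{align*}
X_{kl}m=\sum_{b\in\II}F_{kb}F_{bl}m=\sum_{b\in S}F_{kb}F_{bl}m.
\end{align*}

\begin{lem}\label{lem:X}
Let $m\in M_S$ and $i,j,k,l\notin S$.
\begin{enumerate}[(i)]
\item The map $X_{kl}:M_S\to M$ is $\lie g_S$-linear, and $v_k\ot v^l\mapsto X_{kl}m$ is $\lie g^S$-linear.
\item For $\lie o(\infty)$ and $\lie{sp}(\infty)$, and $k\neq l$, we have $X_{kl}m=\eta_k\eta_lX_{-l,-k}m$.
\item If $i,k>0>j,l$ have distinct absolute values then $X_{ij}X_{kl}m=X_{kl}X_{ij}m$.
\end{enumerate}
\end{lem}
\begin{proof}
For any finite $T=-T$ the map $v_k\ot v^l\mapsto\sum_{b\in T}F_{kb}F_{bl}$, $k,l\in T$, is $\lie g_T$-linear for the adjoint action on $U(\lie g_T)$. Taking $T$ large gives (i).

For (ii), note that $F_{kb}F_{bl}=\eta_k\eta_lF_{-b,-k}F_{-l,-b}$. The commutator of the last two factors has weight $\eps_k-\eps_l$. So it is a multiple of $F_{kl}$ and kills $m$.

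For (iii), split the sum $\sum_bF_{ib}F_{bj}X_{kl}m$. If $b\in S$ then $F_{ib}$ and $F_{bj}$ kill $v_k\ot v^l$, so they commute with $\sum_{b'\in T}F_{kb'}F_{b'l}$. These terms add up to $X_{kl}X_{ij}m$. If $b\notin S$ then by (i) the term is the image of $F_{ib}F_{bj}(v_k\ot v^l)$. This vector has $\psi$-degree $2$ in $\VV\ot\VV_*$, so it is zero.
\end{proof}

\begin{prop}\label{prop:action}
There is a natural action of $R$ on $\Co M$ that makes it an object of $\DD$ and satisfies
\begin{align}\label{eq:action}
(v_k\ot v^l)\cdot[m]=[X_{kl}m]\qquad(m\in M_S;\ k,l\notin S;\ k>0>l).
\end{align}
\end{prop}
\begin{proof}
Let $a>0>c$ and $m\in M$. Choose $S$ with $a,c\in S$ and $m\in M_S$. Choose $k>0>l$ outside $S$ with $k\neq-l$, and set
\begin{align*}
(v_a\ot v^c)\cdot m=-F_{ak}F_{lc}[X_{kl}m]\in\Co M.
\end{align*}
Here $F_{ak}$ and $F_{lc}$ commute. Let $k'>0$ lie outside $S\cup\{\pm k,\pm l\}$. Lemma \ref{lem:X}(i) gives $X_{k'l}m=F_{k'k}X_{kl}m$, and \eqref{eq:poly} gives $F_{ak'}[X_{kl}m]=0$. Hence $F_{ak'}[X_{k'l}m]=F_{ak}[X_{kl}m]$. The index $l$ can be changed in the same way. Any two choices can be compared with a common distant one, so the definition is independent of all choices.

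The maps $v_a\mapsto F_{ak}$, $v^c\mapsto F_{lc}$ and $X_{kl}$ are linear over $\lie s\cap\lie g_S$. As $S$ is arbitrarily large, we obtain an $\lie s$-linear map $U^+\ot U^-\ot M\to\Co M$. Since $X_{kl}$ commutes with $\op m\cap\lie g_S$, the map factors through $U^+\ot U^-\ot\Co M$. Formula \eqref{eq:action} follows from Lemma \ref{lem:X}(i).

By \eqref{eq:poly}, the $\lie s$-module $(U^+\ot U^-)^{\ot p}\ot\Co M$ is generated by the vectors $v_{k_1}\ot v^{l_1}\ot\cdots\ot v_{k_p}\ot v^{l_p}\ot[m]$, where $m\in M_S$ and the indices lie outside $S$ and have distinct absolute values. With $p=1$, Lemma \ref{lem:X}(ii) shows that our map factors through $R\ot\Co M$. With $p=2$, Lemma \ref{lem:X}(iii) shows that the elements of $R$ commute. They raise the $\psi$-degree by one, so they act nilpotently when $M$ has finite length.
\end{proof}

From here on we regard $\Co$ as a functor $\OLA\to\DD$.

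\begin{lem}\label{lem:split}
An extension $0\to L(\lambda)\to M\to L(\mu)\to0$ in $\OLA$ splits if its image in $\DD$ does.
\end{lem}
\begin{proof}
We may assume that $\lambda-\mu\in Q$. If $\psi(\lambda)=\psi(\mu)$ then $\Co M$ is the top $\psi$-component of $M$. A complement to $L_{\lie s}(\lambda)$ in it generates a complement to $L(\lambda)$. So assume $\psi(\lambda)\neq\psi(\mu)$. We will only use that $R$ kills $\Co M$.

We first show that $X_{kl}m$ vanishes in $M$ itself. Put $k_s=s$ and $l_s=-s-1$. Let $\widehat M=\prod_{s>0}M/\bigoplus_{s>0}M$, with the diagonal action of $\lie g$. Define
\begin{align*}
\xi&:M\to\widehat M,& m&\mapsto(X_{k_sl_s}m)_s,\\
\pi&:\VV_*\ot\VV\ot M\to\widehat M,& v^a\ot v_c\ot m&\mapsto(F_{k_sa}F_{cl_s}m)_s.
\end{align*}
Both maps are $\lie g$-linear, since a fixed element of $\lie g$ kills $v_{k_s}$ and $v^{l_s}$ for $s\gg0$. The image $\Sigma$ of $\pi$ lies in $\OLA$. Let $m\in M_S$, and take $k>0>l$ outside $S$ with $k\neq-l$. By Lemma \ref{lem:X}(i),
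\begin{align*}
\xi(m)=-\pi(v^k\ot v_l\ot X_{kl}m).
\end{align*}
Now $X_{kl}m\in\op mM$ by \eqref{eq:action}, and $\op m$ kills $v^k\ot v_l$. So $\xi(M)\subset\op m\Sigma$. Thus $\Co$ sends $\xi:M\to\Sigma$ to zero, and $\xi=0$ by Lemma \ref{lem:exact}. By Lemma \ref{lem:X}(i) again, $X_{kl}m=0$ for all $k,l$ as above.

Applying $F_{lk}$ to this equation gives $X_{kk}m=X_{ll}m$. So $Dm=X_{kk}m$ does not depend on the choice of $k>0$ outside $S$. By Lemma \ref{lem:X}(i), $D$ is a $\lie g$-endomorphism of $M$. On a singular vector $v$ of weight $\nu$ in a subquotient of $M$ it acts by
\begin{align*}
Dv=\sum_{b\in S,\,b<0}[F_{kb},F_{bk}]v=-\Bigl(\sum_{b<0}\nu_b\Bigr)v.
\end{align*}
The scalars for $\lambda$ and $\mu$ differ by $\psi(\lambda-\mu)$ for $\gl(\infty)$, and by $2\psi(\lambda-\mu)$ otherwise. So the eigenspaces of $D$ split the extension.
\end{proof}

\subsection{The equivalence}
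\begin{thm}\label{thm:equiv}
Let $\lie g$ be $\gl(\infty)$, $\lie o(\infty)$ or $\lie{sp}(\infty)$, and let $n=1$. Then $\Co:\OLA\to\DD$ is an equivalence of categories, and it sends $L(\lambda)$ to $L_{\lie s}(\lambda)$.
\end{thm}
\begin{proof}
The functor is exact. On pairs of simple objects it is bijective on $\Hom$, and injective on $\Ext^1$ by Lemma \ref{lem:split}. The five lemma and induction on length extend both properties to objects of finite length. By (F1), $\Co$ is fully faithful. In particular $\Co I(\lambda)$ has socle $L_{\lie s}(\lambda)$, so it embeds in the injective envelope $J$ of $L_{\lie s}(\lambda)$ in $\DD$.

We show that $\Co I(\lambda)=J$ by counting. Finite length objects of $\Os$ have finite dimensional weight spaces, and the simple ones are self-dual. So Proposition \ref{prop:P}(iii) gives $\dim\Hom_{\lie s}(P_{\lie s}(\mu),N)=[N:L_{\lie s}(\mu)]$ for such objects $N$. This extends to $N=J$ because $P_{\lie s}(\mu)$ is finitely generated.

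By the same proposition and Eklof's lemma, the inclusion $L_{\lie s}(\lambda)\subset P_{\lie s}(\lambda)^\vee$ extends to an $\lie s$-linear map $e:J\to P_{\lie s}(\lambda)^\vee$. To $f:P_{\lie s}(\mu)\to J$ assign the map
\begin{align*}
\Sym(R)\ot P_{\lie s}(\mu)\to P_{\lie s}(\lambda)^\vee,\qquad u\ot p\mapsto e(uf(p)).
\end{align*}
If $f\neq0$ this map is nonzero, since the subobject $\Sym(R)\operatorname{im}f$ contains $L_{\lie s}(\lambda)$. The module $\Sym(R)\ot M_{\lie s}(\nu)$ is free over $U(\op n\cap\lie s)$ on $\Sym(R)\ot\CC_\nu$. So by \eqref{eq:homology} its maps to $M_{\lie s}(\kappa)^\vee$ form a space of dimension $\dim\Sym(R)_{\kappa-\nu}$. The Verma filtrations of $P_{\lie s}(\mu)$ and $P_{\lie s}(\lambda)$ now give
\begin{align*}
[J:L_{\lie s}(\mu)]\leq\sum_{\kappa,\nu}m(\kappa,\lambda)\,m(\nu,\mu)\dim\Sym(R)_{\kappa-\nu}.
\end{align*}
The right side is finite. By Theorem \ref{thm:hw} it equals $[I(\lambda):L(\mu)]=[\Co I(\lambda):L_{\lie s}(\mu)]$. Hence $\Co I(\lambda)=J$.

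Since $\DD$ satisfies (F1), each of its objects is the kernel of a map between direct sums of indecomposable injectives. As $\Co$ is exact, fully faithful and preserves direct sums, it is essentially surjective.
\end{proof}

We end with the extensions between simple objects, adapting the Koszul complex argument of \cite[(3.3.3)]{SS15}.

\begin{cor}
Let $n=1$, $\lambda-\mu\in Q$ and $d=\psi(\lambda-\mu)$. Then $\Ext^i_{\OLA}(L(\mu),L(\lambda))$ vanishes unless $0\leq d\leq i$, and in that case
\begin{align*}
\Ext^i_{\OLA}(L(\mu),L(\lambda))\cong\Ext^{i-d}_{\Os}\bigl(\Lambda^dR\ot L_{\lie s}(\mu),L_{\lie s}(\lambda)\bigr).
\end{align*}
\end{cor}
\begin{proof}
We compute in $\DD$, with weights in $\lambda+Q$. Let $p=\psi(\lambda)$, and let $\DD_{\leq p}$ consist of the objects with $\psi$-degrees at most $p$. In any object the part of degree $>p$ is a subobject. So a minimal injective resolution of $L_{\lie s}(\lambda)$ lies in $\DD_{\leq p}$. This gives the vanishing for $d<0$, and lets us work in $\DD_{\leq p}$ otherwise.

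The forgetful functor $\DD_{\leq p}\to\Os$ has the exact left adjoint
\begin{align*}
G(N)=(\Sym(R)\ot N)/(\Sym(R)\ot N)_{>p}.
\end{align*}
The truncated Koszul complex resolves $L_{\lie s}(\mu)$ by the objects $K_j=G(\Lambda^jR\ot L_{\lie s}(\mu))$, $0\leq j\leq d$. By adjunction
\begin{align*}
\Ext^\bullet_{\DD_{\leq p}}(K_j,L_{\lie s}(\lambda))\cong\Ext^\bullet_{\Os}(\Lambda^jR\ot L_{\lie s}(\mu),L_{\lie s}(\lambda)).
\end{align*}
These groups vanish for $j\neq d$, because $\Os$ splits according to $\psi$-degree. Dimension shifting finishes the proof.
\end{proof}

\begin{thebibliography}{Hum08}

\bibitem[CO75]{CO75} W. Casselman and M. S. Osborne, \emph{The $\lie n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975).

\bibitem[CPS88]{CPS88} E. Cline, B. Parshall and L. Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. 391 (1988).

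\bibitem[CP19]{CP19} K. Coulembier and I. Penkov, \emph{On an infinite limit of BGG categories $\mathcal O$}, Mosc. Math. J. 19 (2019).

\bibitem[DPS16]{DPS16} E. Dan-Cohen, I. Penkov and V. Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. 289 (2016).

\bibitem[ET01]{ET01} P. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001).

\bibitem[GW09]{GW09} R. Goodman and N. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.

\bibitem[HPS19]{HPS19} C. Hoyt, I. Penkov and V. Serganova, \emph{Integrable $\lie{sl}(\infty)$-modules and category $\mathcal O$ for $\gl(m|n)$}, J. London Math. Soc. 99 (2019).

\bibitem[Hum08]{Hum08} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[Kos61]{Kos61} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

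\bibitem[Mol07]{Mol07} A. Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.

\bibitem[Nam17]{Nam17} T. Nampaisarn, \emph{On categories $\mathcal O$ for root-reductive Lie algebras}, arXiv:1711.11234.

\bibitem[PS19]{PS19} I. Penkov and V. Serganova, \emph{Large annihilator category $\mathcal O$ for $\lie{sl}(\infty)$, $\lie o(\infty)$, $\lie{sp}(\infty)$}, J. Algebra 532 (2019); arXiv:1809.09394.

\bibitem[PSt11]{PSt11} I. Penkov and K. Styrkas, \emph{Tensor representations of classical locally finite Lie algebras}, in Developments and trends in infinite-dimensional Lie theory, Progr. Math. 288, Birkh\"auser, 2011.

\bibitem[PZ26]{PZ26} I. Penkov and P. Zadunaisky, \emph{The Pieri rule at infinity}, arXiv:2601.14879.

\bibitem[SS15]{SS15} S. Sam and A. Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma 3 (2015); arXiv:1302.5859.

\bibitem[Zad22]{Zad22} P. Zadunaisky, \emph{Highest weight categories of $\gl(\infty)$-modules}, arXiv:2205.04874.

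\end{thebibliography}

\end{document}
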